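\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Shared Delusions Raise Output\\ (but Need Not Raise Inequality)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what optimism does in a search tournament with recall when the true and perceived technologies are general one-dimensional diffusions, starting points are unequal, and utility is any smooth increasing function of output and rank. Equilibrium exists and is unique among all randomized stopping rules. Every shared increase in optimism raises every quantile of output. Its effect on inequality depends on the returns to success and can have either sign. That the optimism is shared is essential: deluding an arbitrarily small minority can destroy almost all output.
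\end{abstract}

\begin{quote}\footnotesize
Thus if the animal spirits are dimmed and the spontaneous optimism falters, leaving us to depend on nothing but a mathematical expectation, enterprise will fade and die \ldots

\hfill---\,\citet[Ch.~12]{Keynes}
\end{quote}

\section{Introduction}

An optimist searches longer than a realist. It does not follow that a society of optimists finds more than a society of realists. When people care about rank, one person's persistence is another's bad news. It pushes the top of the distribution farther away, and an agent who sees the prize recede may give up sooner. Whether confidence is productive in the aggregate depends on which force wins.

\citet{HUW}, henceforth HUW, settle this for one technology. Their agents search along driftless Brownian paths, believe the drift to be a positive constant, keep their best discovery, and value it linearly alongside their rank. More optimism then raises the distribution of output and its variance. The argument relies on translation invariance: an agent's problem depends on her rank but not her level, so the equilibrium reduces to one differential equation. This reduction is lost once agents learn about their talent, dislike risk, start from different positions, or find progress harder as they advance. Are the two conclusions facts about optimism, or facts about Brownian motion?

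We answer this question. In our model, the true law and the perceived law are two arbitrary one-dimensional diffusions with the same volatility. The cost of search may vary with the state, starting points are drawn from any distribution on the half-line, and utility need not be separable or concave. Beyond regularity, we ask only that search have finite value and that a large enough setback make an agent quit. The model includes Bayesian learning about a binary talent and contests among finitely many players.

Our main result is that \textbf{shared optimism raises output in every such environment.} Equilibrium is unique, and if the perceived drift rises at any state that agents visit, every positive quantile of output strictly rises. Discouragement wins nowhere in the distribution. The gain is never a bargain, however. When agents are already weakly optimistic and rank rewards are additive, the extra search costs at least as much as the extra output is worth to them.

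\textbf{The effect on inequality belongs to the technology.} Suppose agents start level and the true process is driftless, or more generally has a constant ratio of drift to variance. If success makes further search more attractive, every increase in optimism widens every gap between quantiles. In logarithms, this gives predictions for the Gini coefficient and the 90/10 ratio, which are the measures HUW take to the data. If success makes further search less attractive, optimism about the early stages compresses the top of the distribution. HUW's model lies exactly on the border between these cases. With concave utility, optimism can drive both the variance and the Gini coefficient arbitrarily close to zero.

Finally, \textbf{optimism that is not shared can be ruinous.} Even with Brownian search, deluding an arbitrarily small minority can reduce average output by an arbitrarily large factor. The optimists capture the top ranks, and everyone else all but stops trying.

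All the positive results come from one principle. Call a stopping rule \emph{excessive} if, when everyone follows it, it calls for at least as much persistence at each margin as the resulting rewards justify. We prove that the equilibrium has the lowest output distribution of all excessive rules. An optimistic equilibrium is excessive from a realist's viewpoint, which gives the output theorem. A shifted copy of it is excessive in the tournament among the agents above any given rank, which gives the inequality theorem.

After discussing the literature, we set up the model in \S\ref{sec:model} and establish the principle in \S\ref{sec:eq}. Output, welfare, and inequality are the subject of \S\ref{sec:cs}, and unshared optimism that of \S\ref{sec:few}. Appendices~\ref{app:eq}--\ref{app:few} contain the proofs.

\subsection{Related Work}

The question and the tournament are due to HUW, as is the idea of comparing economies rank by rank. They prove uniqueness within a class of smooth drawdown equilibria, for concave rank rewards and under a joint bound on optimism and the marginal value of rank. Their model builds on work on search along a correlated path.\footnote{See \citet{Callander}, \citet{CUY}, and especially \citet{UY}.}

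The problem of a single agent who is paid her running maximum is classical. \citet{Peskir98} shows that her optimal boundary is the maximal solution of a differential equation.\footnote{See also \citet{DS} and \citet{DSS}; \citet{Meilijson} and \citet{Obloj} treat general rewards. The law of the stopped maximum goes back to \citet{Lehoczky} and \citet{AY}. Our welfare proof finds the reward that rationalizes a given boundary, in the spirit of \citet{Peskir99}.} Lemmas~\ref{lem:law} and \ref{lem:br} are versions of known results, which we prove in the form we need. Our contribution is an equilibrium counterpart of Peskir's principle, in which the reward depends on the boundary itself. It orders distributions of output, whereas his orders boundaries.

In contests without recall or search costs, a change of scale reduces a general diffusion to a Brownian motion.\footnote{See \citet{SS}, \citet{FH}, and \citet{NZ}. For contests with independent draws, see \citet{Taylor} and \citet{OE}; for the costly choice of a distribution, see \citet{Whitmeyer}.} Here there are two scales, one true and one perceived, along with a cost and a utility, and no change of variable straightens them all. General results on mean field games typically obtain uniqueness from a Lasry--Lions condition, or comparative statics from monotone best responses.\footnote{See \citet{BZ} for rank-based games and \citet{FP} for stopping games.} We assume neither. We use instead the elementary theory of cooperative differential equations \citep{Smith}.

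Overconfidence in static contests is studied by \citet{SP} and \citet{LWW}. That a strong contestant can discourage the rest is also familiar.\footnote{See \citet{BKV} and \citet{Brown}, and \citet{FNS} for discouragement by competition itself.} In \S\ref{sec:few}, the strength is imaginary.

\section{Model}\label{sec:model}

A unit mass of agents search independently. Each starts at a point $X_0\ge0$ drawn from a distribution function $F$ whose support has minimum $0$. Under the true law $\PP$ and the perceived law $\QQ$, respectively, her process satisfies
\[
dX_t=\mu_0(X_t)\,dt+\sigma(X_t)\,dB_t
\qquad\text{and}\qquad
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dB^{\QQ}_t .
\]
The coefficients are continuous on $\mathbb R$, $\sigma>0$, and neither process explodes. The two laws are therefore equivalent on finite horizons. A subscript on $\PP$, $\QQ$, or $\E$ gives the starting point. Let $M_t\coloneqq\max_{s\le t}X_s$ be the agent's \emph{record} and $T_b$ the first time $X$ hits $b$.

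Searching until $t$ costs $C_t\coloneqq\int_0^tc(X_s)\,ds$, with $c$ continuous and positive. An agent who stops with record $m$ and rank $q$ receives $U(m,q)$, where $U\in C^1([0,\infty)\times[0,1])$, $U_m>0$, and $U_q\ge0$. Never stopping yields $-\infty$. A \emph{strategy} is a stopping time that may also depend on $X_0$ and on an independent uniform variable. This variable may be the agent's name, so agents need not behave alike.

\begin{definition}
An \emph{equilibrium} is a strategy $\tau$, with output distribution $K(m)\coloneqq\PP(\tau<\infty,\ M_\tau\le m)$, that maximizes $\E^{\QQ}_x[\phi(M_\tau)-C_\tau]$ for $F$-almost every $x$. Here $\phi(m)\coloneqq U(m,K(m))$. At an atom of $K$, ties may be broken so as to give $\phi(m)$ any value in $[U(m,K(m^-)),U(m,K(m))]$.
\end{definition}

Beliefs and costs matter through a single function. For $g\le m$, let
\[
k(g,m)\coloneqq\frac{2c(g)}{\sigma^2(g)}\int_g^m\exp\left(-\int_g^x\frac{2\mu}{\sigma^2}\right)dx
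\qquad\text{and}\qquad
\Phi(g,m)\coloneqq\int_g^mk(x,m)\,dx ,
\]
and set $\Phi(g,m)\coloneqq0$ for $m<g$. As we will see, $\Phi(g,m)$ is the bonus for reaching $m$ that makes an agent persist until her process falls to $g$. Thus $k$ is the perceived \emph{marginal cost of persistence}. Raising $\mu$ lowers it.

\begin{assumption}\label{ass}
(a) For every $x\ge0$, $C_\infty=\infty$ $\QQ_x$-almost surely, and for some $\varepsilon>0$ the variable $Z^*\coloneqq\sup_t\{U(M_t,1)-(1-\varepsilon)C_t\}$ is $\QQ_x$-integrable. (b) For every $m$, $\Phi(g,m)\to\infty$ as $g\to-\infty$.
\end{assumption}

We impose this on every economy we consider. Part (a) says that even an agent who is assured of first place finds search to have finite value, with some room to spare. Part (b) says that no finite bonus sustains search through every setback. Both hold if $c$ and $\sigma$ are constant, $U_m\le L$, and $\sup\mu<c/L$. Here are three special cases.

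\smallskip\noindent\textbf{Brownian search.} HUW take $X_0=0$, $\mu_0=0$, constant $\mu$, $\sigma$, and $c$, and $U=m+y(q)$. Assumption~\ref{ass} holds whenever $\mu<c$.

\smallskip\noindent\textbf{Learning about talent.} Let $X_0=0$ and let $\sigma$ be constant. Each agent has an unobserved drift $\nu$ or $-\nu$. A share $\pi_0$ have the high drift, but each agent assigns it prior probability $\pi$ and updates by Bayes' rule. Her posterior odds are $e^{2\nu X_t/\sigma^2}\pi/(1-\pi)$, so
\[
\mu(x)=\nu\tanh\left(\frac{\nu x}{\sigma^2}+\frac12\log\frac{\pi}{1-\pi}\right).
\]
The same formula with $\pi_0$ gives $\mu_0$. A more confident prior raises $\mu$ everywhere.

\smallskip\noindent\textbf{Finitely many players.} Suppose one of $N$ players gets $u_j(m)$ when she beats $j$ rivals, where $u_0\le\dots\le u_{N-1}$ and $u_j'>0$, and knows that her rivals' processes follow $\PP$. The symmetric equilibria are our equilibria for $U(m,q)=\sum_j\binom{N-1}{j}q^j(1-q)^{N-1-j}u_j(m)$.

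\smallskip
The substantive restriction is that the state is a one-dimensional diffusion. We do not cover jumps, deadlines, discounting, or general priors over the drift.

\section{Equilibrium Characterization}\label{sec:eq}

We first describe how behavior generates ranks, then how ranks generate behavior, and then close the loop.

A \emph{boundary} is a continuous nondecreasing function $g\colon[0,\infty)\to\mathbb R$ with $g(m)<m$. It defines the strategy $\tau_g\coloneqq\inf\{t\colon X_t\le g(M_t)\}$, whose output distribution we denote by $K_g$. Let
\[
h(g,m)\coloneqq\left[\int_g^m\exp\left(\int_x^m\frac{2\mu_0}{\sigma^2}\right)dx\right]^{-1}.
\]
This is the true rate, per unit of record, at which an agent with record $m$ and quitting point $g$ drops out. It is increasing in $g$.

\begin{lemma}\label{lem:law}
For $0\le x\le m$, $\PP_x(T_m<\tau_g)=\exp\left(-\int_x^mh(g(z),z)\,dz\right)$. The function $K_g$ is locally Lipschitz, $K_g(0)=0$, $K_g<F$ on $(0,\infty)$, and almost everywhere
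\begin{equation}\label{eq:K}
K_g'(m)=\bigl(F(m)-K_g(m)\bigr)\,h(g(m),m).
\end{equation}
\end{lemma}

A \emph{prize schedule} is a function $\phi(m)=U(m,K(m))$ with $K\colon[0,\infty)\to[0,1]$ continuous and nondecreasing. Let $W_\phi(m)\coloneqq\sup_\tau\E^{\QQ}_m[\phi(M_\tau)-C_\tau]$ be the perceived value of standing at a new record $m$. It depends only on the values of $\phi$ on $[m,\infty)$.

\begin{lemma}\label{lem:br}
Fix a prize schedule $\phi$.
\begin{enumerate}
\item[(i)] The equation $W_\phi(m)=\phi(m)+\Phi(g_\phi(m),m)$ defines a boundary $g_\phi$. It satisfies $k(g_\phi(m),m)\,dg_\phi=d\phi$ and tends to infinity. From every starting point, $\tau_{g_\phi}$ is the almost surely unique optimal strategy.
\item[(ii)] Every boundary $g$ with $k(g(m),m)\,dg\ge d\phi$ satisfies $g\le g_\phi$. Equivalently, $\phi(m)+\Phi(g(m),m)\ge W_\phi(m)$ for all $m$.
\end{enumerate}
\end{lemma}

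By part (ii), an optimist has a lower boundary than a realist who faces the same prizes. But across equilibria they face different prizes, and the two schedules' slopes are not ordered. The next definition lets a boundary generate its own prizes.

\begin{definition}
A locally Lipschitz boundary $g$ is \emph{excessive} if, almost everywhere,
\begin{equation}\label{eq:g}
k(g(m),m)\,g'(m)\ \ge\ U_m(m,K_g(m))+U_q(m,K_g(m))\,K_g'(m).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:eq}
An equilibrium exists and is almost surely unique. It is $\tau_g$ for a locally Lipschitz boundary $g$ that satisfies \eqref{eq:g} with equality. Every other excessive boundary $\tilde g$ satisfies
\[
K_{\tilde g}(m)<K_g(m)\qquad\text{for all }m>0 .
\]
\end{theorem}

The equilibrium is thus identified from primitives: of all solutions to \eqref{eq:K} and \eqref{eq:g}, it is the one with the lowest output. No terminal condition has to be computed.

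Appendix~\ref{app:thm} gives the proof, whose idea is as follows. We track two gaps as $m$ rises. One is the extra mass of agents who quit below $m$ under $\tilde g$. The other is the amount by which the equilibrium value at $m$ exceeds the value that would rationalize $\tilde g(m)$. Each gap feeds the other. Because $\tilde g$ is excessive, the first can be nonnegative only where the second is too, and from there on both stay nonnegative. But then the field under $\tilde g$ is weaker at every higher level, so its prizes are larger, and the value under $\tilde g$ is the higher one. These conclusions are compatible only if both gaps vanish.

\section{Comparative Statics}\label{sec:cs}

Consider two economies that are identical except that $\mu_1\le\mu_2$. Subscripts denote their equilibrium objects, and all outcomes are measured under $\PP$.

\begin{theorem}\label{thm:output}
If $\mu_1=\mu_2$ on $[g_1(0),\infty)$, the equilibria coincide. Otherwise,
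\[
K_2(m)<K_1(m)\qquad\text{for all }m>0 .
\]
\end{theorem}

The interval $[g_1(0),\infty)$ is the set of states that agents visit. So any shared optimism that could matter raises every positive quantile of output, whatever the technology, the preferences, and the initial inequality. In particular, this holds for overconfident Bayesians, and for symmetric play among any number of contestants.

The reason is that $k_2\le k_1$, so $g_2$ is excessive in the first economy. The same reasoning covers any change that leaves $F$ and $h$ alone and raises both components of the \emph{incentive index}
\[
I(g,m,q)\coloneqq\frac{\bigl(U_m(m,q),\,U_q(m,q)\bigr)}{k(g,m)},
\]
since \eqref{eq:g} reads $g'\ge I\cdot(1,K_g')$. Cheaper search and steeper rewards therefore raise every quantile as well.

What does the extra output cost? Let $\mathcal C_j\coloneqq\E^{\PP}[C_{\tau_{g_j}}]\in[0,\infty]$.

\begin{theorem}\label{thm:welfare}
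If $\mu_0\le\mu_1\le\mu_2$, then almost every agent stops in both economies, and
\[
\mathcal C_2\ \ge\ \mathcal C_1+\int_0^\infty(K_1-K_2)\,d\phi_1 .
\]
\end{theorem}

With constant $c$, this says in particular that optimism lengthens search on average. Now let $U=u(m)+y(q)$. The average rank reward is $\int_0^1y$ in both economies, so the average gross payoff rises by $\int(K_1-K_2)\,du$. Since $d\phi_1=du+d(y\circ K_1)$, \textbf{costs rise by at least as much as benefits.} True welfare, when finite, falls. It falls strictly if the equilibria differ and $y$ is not constant. A case for delusion in this setting must rest on benefits to people other than the searchers.

We turn to inequality. Theorem~\ref{thm:output} survives any increasing relabeling of output, but a statement about dispersion needs units. We use units in which $\mu_0/\sigma^2$ is constant, so that $h$ depends only on $m-g$. This covers every driftless diffusion. It also covers the logarithm of every positive driftless diffusion, and of every geometric Brownian motion.

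\begin{definition}
An economy has \emph{increasing returns} if both components of $I(g+z,m+z,q)$ are nondecreasing in $z\ge0$, for all $g<m$ and $q$. It has \emph{strictly decreasing returns} if both are nonincreasing and the first is strictly decreasing.
\end{definition}

Returns are increasing if $\mu/\sigma^2$, $\sigma^2/c$, $U_m$, and $U_q$ are nondecreasing in the level. Write $m_j(q)\coloneqq K_j^{-1}(q)$, and let $\Delta(q)\coloneqq m_2(q)-m_1(q)$ be the gain from optimism at rank $q$.

\begin{theorem}\label{thm:ineq}
Suppose $X_0=0$, $\mu_0/\sigma^2$ is constant, and almost every agent stops in both economies.\footnote{The last condition holds if $\mu_0\le\mu_1$, by Theorem~\ref{thm:welfare}. It also holds if $\mu_0\le0$, since then $h(g(m),m)\ge1/(m-g(0))$.}
\begin{enumerate}
\item[(i)] If either economy has increasing returns, then $\Delta$ is nondecreasing on $[0,1)$. It is strictly increasing if, in addition, $\mu_1<\mu_2$ everywhere.
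\item[(ii)] If the first economy has strictly decreasing returns, $\mu_1=\mu_2$ above some level, and the equilibria differ, then $\Delta$ is strictly decreasing on some interval $[\bar q,1)$.
\end{enumerate}
\end{theorem}

In case (i), every gap between quantiles widens, so the variance rises. If $X$ is log wealth, then every ratio of wealth quantiles rises, the 90/10 ratio among them. The two quantile functions of wealth, each divided by its mean, then cross once. So when means are finite, the Lorenz curve falls and the Gini coefficient rises.

HUW's economy has constant returns. Part (i) shows that, starting from it, \emph{any} upward change in the perceived drift function raises dispersion. It also shows that their conclusion survives when agents try to learn their talent from a process that is in truth driftless, because the perceived drift is then increasing. On the other hand, any strictly concave utility of output moves their economy to strictly decreasing returns. Optimism about the early stages then carries the best agents to levels where further search is less worthwhile, and they bunch. Concavity can even reverse the result outright.

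\begin{proposition}\label{prop:reverse}
There is $\eta>0$ with the following property. For every $\epsilon>0$, some economy with driftless Brownian search, constant cost, and concave utility has variance and Gini coefficient of output above $\eta$ under correct beliefs, and below $\epsilon$ under some constant perceived drift $\mu>0$.
\end{proposition}

\section{Unshared Delusions}\label{sec:few}

Given the generality of Theorem~\ref{thm:output}, one might suspect that discouragement is simply weak in tournaments with recall. It is not. Allow finitely many groups with different perceived drifts. In equilibrium, each group responds optimally to the output distribution of the whole population.

Take $X_0=0$, $\mu_0=0$, $\sigma^2=2$, and $c=1$. For $p\in(0,1/16]$, let $U(m,q)=pm+y(q)$, where $y$ is $C^1$, nondecreasing, zero on $[0,1-2p]$, and one on $[1-p,1]$. This is Brownian search with a prize for reaching the top.

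\begin{theorem}\label{thm:few}
If everyone has correct beliefs, average output is at least $p\log(1/(2p))$. If a share $4p$ instead perceives the drift $\mu=8$, then an equilibrium exists, and in every equilibrium average output is at most $40p$.
\end{theorem}

The constants are crude, but the ratio of the bounds tends to zero with $p$. In the realistic economy, everyone tries for the prize, and most output comes from the many who fall short. A few optimists raise the bar enough that realists no longer try, and this output disappears. Were the same delusion to spread to everyone, every quantile would rise above its realistic level.

These results bear on the cross-country evidence in HUW, which measures confidence by the share of people who believe in their own abilities. How strongly a common belief is held and how many people hold it are different variables. Only the first has an unambiguous effect on output.

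\appendix

\section{Equilibrium Characterization (Section~\ref{sec:eq}) Proofs}\label{app:eq}

We use two standard facts about our diffusions. They leave bounded intervals in finite expected time, and they immediately visit both sides of their starting point. Nothing depends on the lowest starting point being $0$, so the results also apply on any half-line $[a,\infty)$.

\subsection{Proof of Lemma~\ref{lem:law}}

\begin{proof}
Let $s_0$ be a scale function under $\PP$, so that $h(g,m)=s_0'(m)/(s_0(m)-s_0(g))$. For $a<b$ close enough that $g(b)<a$,
\[
\frac{s_0(a)-s_0(g(b))}{s_0(b)-s_0(g(b))}\le\PP_a(T_b<\tau_g)\le\frac{s_0(a)-s_0(g(a))}{s_0(b)-s_0(g(a))}.
\]
Both bounds are $1-(b-a)h(g(a),a)+o(b-a)$, uniformly on compact sets. By the strong Markov property, these probabilities multiply along a partition of $[x,m]$. Refining the partition gives the first formula. Since $\tau_g\wedge T_m$ is finite and the record exceeds $m$ immediately after $T_m$,
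\begin{equation}\label{eq:Kformula}
K_g(m)=\int_{[0,m]}\left[1-\exp\left(-\int_x^mh(g(z),z)\,dz\right)\right]dF(x).
\end{equation}
The remaining statements follow from \eqref{eq:Kformula}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:br}}

In this subsection, expectations are under $\QQ$. Let $s$ be a scale function under $\QQ$, and let $H\coloneqq\Phi_m$. For $g<m$,
\[
k(g,m)=\frac{2c(g)\,(s(m)-s(g))}{\sigma^2(g)s'(g)},\qquad \Phi_g=-k,\qquad H(g,m)=s'(m)\int_g^m\frac{2c}{\sigma^2s'} .
\]
In particular, $H_g<0$. The function $R=\Phi(g,\cdot)$ is $C^1$ on $\mathbb R$ and satisfies $\frac12\sigma^2R''+\mu R'=c$ on $(g,\infty)$. By Assumption~\ref{ass}(b), for each $r>0$ there is a unique $\gamma(b,r)<b$ with $\Phi(\gamma(b,r),b)=r$. The function $\gamma$ is continuous, and strictly decreasing in $r$.

Write $Z_t\coloneqq\phi(M_t)-C_t$. Then $Z_t\le Z^*-\varepsilon C_t$. Hence $W\coloneqq W_\phi$ is finite, $Z_t\to-\infty$, and any strategy with payoff above $-\infty$ has $\E[C_\tau]<\infty$. We divide the proof into five claims.

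\begin{claim}\label{cl:gain}
For each $b$, there is $\eta>0$ such that $W(m)\ge\phi(m)+\eta$ for all $m\le b$. The same $\eta$ works for every $K$, continuous or not, and every tie-breaking rule.
\end{claim}
\begin{proof}
Let $\ell>0$ be the minimum of $U_m$ on $[0,b+1]\times[0,1]$. For $r\in(0,1]$, we have $\phi(m+r)-\phi(m)\ge\ell r$. Stop on leaving $(m-r,m+r)$. As $r\to0$, the probability of leaving at the top tends to $1/2$ and the expected cost is $O(r^2)$, uniformly in $m\in[0,b]$. For small $r$, the net gain is at least $\ell r/4$.
\end{proof}

So $g_\phi(m)=\gamma(m,W(m)-\phi(m))$ is well defined.

\begin{claim}\label{cl:ode}
The function $g_\phi$ is a boundary, $W'(m)=H(g_\phi(m),m)$, and $d\phi=k(g_\phi(m),m)\,dg_\phi$.
\end{claim}
\begin{proof}
Fix $0\le m<b$ and $r>0$. The function $\Phi(\gamma(b,r),\cdot)$ is nonnegative and bounded on $(-\infty,b]$, and it equals $r$ at $b$. It\^o's formula applied to it gives
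\begin{equation}\label{eq:bonus}
\sup_{\tau\le T_b}\E_m\bigl[r\one_{\{\tau=T_b\}}-C_\tau\bigr]=\Phi(\gamma(b,r),m),
\end{equation}
with the supremum attained at the exit time from $(\gamma(b,r),b)$. By the strong Markov property at $T_b$,
\[
W(m)=\sup_{\tau\le T_b}\E_m\bigl[\phi(M_\tau)\one_{\{\tau<T_b\}}+W(b)\one_{\{\tau=T_b\}}-C_\tau\bigr].
\]
Let $g^-\coloneqq\gamma(b,W(b)-\phi(m))$ and $g^+\coloneqq g_\phi(b)$, so that $g^-<g^+$. Replace $\phi(M_\tau)$ first by $\phi(m)$ and then by $\phi(b)$. By \eqref{eq:bonus},
\begin{equation}\label{eq:sandwich}
\phi(m)+\Phi(g^-,m)\le W(m)\le\phi(b)+\Phi(g^+,m).
\end{equation}
The left inequality gives $g_\phi(m)\le g^-<g_\phi(b)$. Subtracting \eqref{eq:sandwich} from $W(b)=\phi(m)+\Phi(g^-,b)=\phi(b)+\Phi(g^+,b)$ gives
\[
\Phi(g^+,b)-\Phi(g^+,m)\le W(b)-W(m)\le\Phi(g^-,b)-\Phi(g^-,m).
\]
Since $g^\pm\in[g_\phi(0),b]$, $W$ is locally Lipschitz, and so $g_\phi$ is continuous. As $m$ and $b$ approach a common point $m_0$, both $g^\pm$ tend to $g_\phi(m_0)<m_0$. Thus $W'(m_0)=H(g_\phi(m_0),m_0)$. Finally, apply the chain rule for continuous monotone functions to $\phi(m)=W(m)-\Phi(g_\phi(m),m)$.
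\end{proof}

\begin{claim}\label{cl:ito}
Let $g$ be a boundary, let $\psi$ be continuous and nondecreasing, and set $Y_t\coloneqq\psi(M_t)+\Phi(g(M_t),X_t)-C_t$. For some continuous local martingale $N$ with $N_0=0$,
\[
Y_t=Y_0+N_t-\int_{X_0}^{M_t}\bigl(k(g(m),m)\,dg-d\psi\bigr)-\int_0^tc(X_s)\one_{\{X_s\le g(M_s)\}}\,ds .
\]
\end{claim}
\begin{proof}
While $X>g(M)$, the function $\Phi$ is $C^1$ in its first argument and $C^2$ in its second, so It\^o's formula applies. The process $g(M)$ increases only when $X=M$, where $\Phi_g=-k(g(M),M)$. While $X<M$, the record is constant, and It\^o's formula applies to $\Phi(g(M),\cdot)$, which is $C^1$ and piecewise $C^2$. Use the first calculation until $X$ falls to $(g(M)+2M)/3$, the second until it climbs back to $(g(M)+3M)/4$, and so on. By continuity, there are finitely many switches in finite time.
\end{proof}

\begin{claim}\label{cl:upper}
Part (ii) holds, and any optimal strategy equals $\tau_{g_\phi}$ almost surely.
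\end{claim}
\begin{proof}
Let $k\,dg\ge d\phi$ and $\E_x[C_\tau]<\infty$, and take $\psi=\phi$ in Claim~\ref{cl:ito}. On $[0,\tau]$, we have $Y\ge\phi(0)-C_\tau$. Localization and Fatou's lemma give
\[
\E_x[Z_\tau]\le\phi(x)+\Phi(g(x),x)-\E_x\left[\Phi(g(M_\tau),X_\tau)+\int_0^\tau c(X_s)\one_{\{X_s\le g(M_s)\}}\,ds\right].
\]
This proves (ii). If $g=g_\phi$ and $\tau$ is optimal, both terms in the last expectation vanish. The first forces $\tau\ge\tau_g$. The second forces $\tau\le\tau_g$, since $X$ spends positive time below $g(M)$ in every interval that begins at $\tau_g$.
\end{proof}

\begin{claim}
For $g=g_\phi$, the strategy $\tau_g$ is optimal, and $g(m)\to\infty$.
\end{claim}
\begin{proof}
Let $b>x$. Until $\tau_g\wedge T_b$, the process $Y$ with $\psi=\phi$ is a local martingale and $X$ is bounded. Hence
\begin{equation}\label{eq:mart}
W(x)=\E_x\bigl[Z_{\tau_g}\one_{\{\tau_g<T_b\}}+(W(b)-C_{T_b})\one_{\{T_b<\tau_g\}}\bigr].
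\end{equation}
By the strong Markov property, replacing $W(b)-C_{T_b}$ with $\sup_{t\ge T_b}Z_t$ can only raise the right side. The new integrand is at most $Z^*$. As $b\to\infty$, it tends to $Z_{\tau_g}$, where $Z_\infty\coloneqq-\infty$. The reverse Fatou lemma gives $W(x)\le\E_x[Z_{\tau_g}]$. So $\tau_g$ is optimal and finite, and $\phi(M_{\tau_g})$ is integrable.

Comparing \eqref{eq:mart} with $W(x)=\E_x[Z_{\tau_g}]$ now yields
\[
\Phi(g(b),b)\,\QQ_x(T_b<\tau_g)\le\E_x\bigl[(\phi(M_{\tau_g})-\phi(x))\one_{\{T_b<\tau_g\}}\bigr]\longrightarrow0 .
\]
Suppose $g\le\bar g$, and take $x\ge\max\{0,\bar g+2\}$. The probability on the left is at least $(s(x)-s(\bar g))/(s(b)-s(\bar g))$. Also, $\Phi(g(b),b)\ge\int_{\bar g}^{\bar g+1}k(z,b)\,dz$, which is at least a positive constant times $s(b)-s(\bar g+1)$. The product is then bounded away from zero, a contradiction.
\end{proof}

This completes the proof of Lemma~\ref{lem:br}.

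\subsection{Proof of Theorem~\ref{thm:eq}}\label{app:thm}

The first two claims below allow finitely many belief groups, as in \S\ref{sec:few}.

\begin{claim}\label{cl:form}
In any equilibrium, $K$ is continuous, and each group uses its boundary $g_\phi$. These boundaries and $K$ are locally Lipschitz.
\end{claim}
\begin{proof}
Let $\tau$ be optimal from $x$, and fix $m\ge x$. The event $\{\tau=T_m<\infty\}$ is $\QQ_x$-null, since otherwise Claim~\ref{cl:gain} gives a profitable deviation. The record exceeds $m$ immediately after $T_m$, so $\{\tau<\infty,M_\tau=m\}$ is $\QQ_x$-null. By equivalence on finite horizons, it is $\PP_x$-null. Thus $K$ has no atoms, and $\phi$ is a prize schedule. By Lemma~\ref{lem:br}, $\tau=\tau_{g_\phi}$ almost surely under $\QQ_x$. Comparing $\tau\wedge t$ with $\tau_{g_\phi}\wedge t$ for each $t$ gives the same under $\PP_x$. By Lemma~\ref{lem:law}, $K$ is locally Lipschitz. So is $\phi$, and since $dg_\phi=d\phi/k$, so is $g_\phi$.
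\end{proof}

\begin{claim}\label{cl:exist}
An equilibrium exists.
\end{claim}
\begin{proof}
Let $\mathcal K$ be the closed convex set of continuous nondecreasing functions from $[0,\infty)$ to $[0,1]$, under locally uniform convergence. For $K\in\mathcal K$, put $\phi=U(\cdot,K)$, and let $\Gamma(K)$ be the population average of the groups' distributions $K_{g_\phi}$. Fixed points of $\Gamma$ are equilibria. By Claim~\ref{cl:gain}, $m-g_\phi(m)$ is locally bounded away from zero, uniformly in $K$. By \eqref{eq:K}, $\Gamma(\mathcal K)$ is locally equi-Lipschitz, and hence relatively compact. By the Schauder--Tychonoff theorem, it suffices to show that $\Gamma$ is continuous.

Fix a group, let $K_n\to K$, and write $\phi_n$, $W_n$, and $g_n$ for the associated objects. We have $U(\cdot,0)\le\phi_n\le W_n\le W_{U(\cdot,1)}$, so the $g_n$ are locally uniformly bounded. By Claim~\ref{cl:ode}, the $W_n$ are locally equi-Lipschitz. Any subsequence therefore has a further subsequence along which $W_n\to\hat W$ and $g_n\to\hat g$ locally uniformly, where $\hat g(m)=\gamma(m,\hat W(m)-\phi(m))$ is a boundary.

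Before $\tau_{\hat g}$, the path lies strictly above $\hat g(M)$, and it falls strictly below immediately afterward. So $\tau_{g_n}\to\tau_{\hat g}$ almost surely in $[0,\infty]$. The realized payoffs are at most $Z^*-\varepsilon C_{\tau_{g_n}}$, and they converge to $Z_{\tau_{\hat g}}$. The reverse Fatou lemma gives $\hat W\le W_\phi$. Fatou's lemma, applied to the fixed strategy $\tau_{g_\phi}$, gives $\hat W\ge W_\phi$. Hence $\hat g=g_\phi$, and $\Gamma(K_n)\to\Gamma(K)$ by \eqref{eq:Kformula}.
\end{proof}

Return to a single group. By Claim~\ref{cl:form} and Lemma~\ref{lem:br}, every equilibrium boundary satisfies \eqref{eq:g} with equality.

\begin{claim}\label{cl:principle}
Let $g$ be an equilibrium boundary, and let $\tilde g$ be excessive. If $K_{\tilde g}(m^*)\ge K_g(m^*)$ for some $m^*>0$, then $\tilde g=g$.
\end{claim}
\begin{proof}
Write $K=K_g$, $\tilde K=K_{\tilde g}$, $\phi=U(\cdot,K)$, and $\tilde\phi=U(\cdot,\tilde K)$. Define
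\[
\tilde W(m)\coloneqq\tilde\phi(m)+\Phi(\tilde g(m),m),\qquad G\coloneqq W_\phi-\tilde W,\qquad D\coloneqq\tilde K-K .
\]
These functions are locally Lipschitz. Let $\zeta\coloneqq k(\tilde g,m)\tilde g'-\tilde\phi'\ge0$ be the slack in \eqref{eq:g}. Then $W_\phi'=H(g,m)$ and $\tilde W'=H(\tilde g,m)-\zeta$ almost everywhere.

\emph{Step 1: a linear system.} Averaging derivatives along segments, write
\[
\tilde\phi-\phi=\beta D\qquad\text{and}\qquad\Phi(g,m)-\Phi(\tilde g,m)=\kappa\,(\tilde g-g),
\]
where $\beta\ge0$ and $\kappa>0$ are continuous. By the definition of $G$,
\begin{equation}\label{eq:gap}
\kappa\,(\tilde g-g)=G+\beta D .
\end{equation}
Recall that $H_g<0<h_g$ and that $K<F$ on $(0,\infty)$. So there are locally bounded measurable functions $\alpha$ and $\omega$, positive on $(0,\infty)$, with
\[
H(g,m)-H(\tilde g,m)=\alpha(G+\beta D),\qquad (F-K)\bigl(h(\tilde g,m)-h(g,m)\bigr)=\omega(G+\beta D).
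\]
Put $\tilde h\coloneqq h(\tilde g,m)$. Using \eqref{eq:K}, we obtain
\begin{equation}\label{eq:system}
G'=\alpha G+\alpha\beta D+\zeta,\qquad D'=\omega G+(\omega\beta-\tilde h)D,\qquad D(0)=0 .
\end{equation}
The off-diagonal coefficients $\alpha\beta$ and $\omega$ are nonnegative, as is $\zeta$. Hence a solution whose components are both nonnegative at one point remains so afterward. (Remove the diagonal terms with integrating factors; every Picard iterate is then nonnegative.)

\emph{Step 2: the interval below $m^*$.} Let $(e,f)$ solve \eqref{eq:system}, in place of $(G,D)$, with $\zeta=0$ and $(e,f)(0)=(1,0)$. Both components are positive on $(0,\infty)$. The Wronskian $J\coloneqq fG-eD$ satisfies
\[
J'=(\alpha+\omega\beta-\tilde h)J+f\zeta,\qquad J(0)=0 .
\]
So $J(m^*)\ge0$, with equality only if $\zeta=0$ almost everywhere on $[0,m^*]$. Since $D(m^*)\ge0$, it follows that $G(m^*)\ge0$.

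\emph{Step 3: the interval above $m^*$.} By Step 1, $G\ge0$ and $D\ge0$ on $[m^*,\infty)$. In particular, $\tilde\phi\ge\phi$ there. By Lemma~\ref{lem:br}(ii),
\[
\tilde W(m)\ge W_{\tilde\phi}(m)\ge W_\phi(m)\qquad\text{for all }m\ge m^* .
\]
Hence $G=0$ on $[m^*,\infty)$, and \eqref{eq:system} gives $\zeta=0$ almost everywhere on that interval. Moreover, $0\le J(m^*)=-e(m^*)D(m^*)\le0$. Thus $D(m^*)=0$, and by Step 2, $\zeta=0$ almost everywhere on $[0,m^*]$ too. So $(G,D)$ solves a homogeneous linear system and vanishes at $m^*$. It vanishes identically, and \eqref{eq:gap} gives $\tilde g=g$.
\end{proof}

If two equilibria had different boundaries, Claim~\ref{cl:principle} would put each distribution function strictly below the other. Equilibrium is therefore unique, and the theorem is proved.

\section{Section~\ref{sec:cs} Proofs}

\subsection{Proof of Theorem~\ref{thm:output}}

\begin{proof}
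Since $k_1\ge k_2$ and $g_2'\ge0$, the boundary $g_2$ is excessive in economy 1. By Theorem~\ref{thm:eq}, either $g_2=g_1$ or $K_2<K_1$ on $(0,\infty)$.

Suppose $g_2=g_1$. Then $k_1(g_1,m)g_1'=\phi_1'=k_2(g_1,m)g_1'$ and $\phi_1'>0$ almost everywhere. By continuity, $k_1=k_2$ along the boundary. This forces $\mu_1=\mu_2$ on every interval $[g_1(m),m]$, and hence on $[g_1(0),\infty)$. Conversely, if $\mu_1=\mu_2$ on $[g_1(0),\infty)$, then $g_1$ is excessive in economy 2. So $K_1\le K_2$, which leaves only $g_2=g_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:welfare}}

\begin{proof}
Write $\tau_j=\tau_{g_j}$. This time is finite under $\QQ_j$. The first formula in Lemma~\ref{lem:law} holds for any drift, and the rate $h$ is larger for a smaller drift. So $\tau_j$ is finite under $\PP$.

Define $k_0$ and $\Phi_0$ using the true drift, and let $d\psi\coloneqq k_0(g_1(m),m)\,dg_1$. Since $k_0\ge k_1$, we have $d\psi\ge d\phi_1$. Claim~\ref{cl:ito} does not use Assumption~\ref{ass}, so it applies under $\PP$. The process $\psi(M)+\Phi_0(g_1(M),X)-C$ is thus a local supermartingale, and a local martingale until $\tau_1$. Fix $x\le b$ and stop at $\tau_j\wedge T_b$, before which $X$ is bounded. As $\Phi_0\ge0$,
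\[
\E^{\PP}_x\bigl[\psi(M_{\tau_j\wedge T_b})-\psi(x)+\Phi_0(g_1(b),b)\one_{\{T_b<\tau_j\}}-C_{\tau_j\wedge T_b}\bigr]\le\Phi_0(g_1(x),x),
\]
with equality for $j=1$. Integrate over $x\in[0,b]$ against $F$. By \eqref{eq:Kformula} and Fubini's theorem, the left side becomes
\[
\int_0^b(F-K_j)\,d\psi+\Phi_0(g_1(b),b)\bigl(F(b)-K_j(b)\bigr)-\mathcal C_j^b,
\]
where $\mathcal C_j^b\coloneqq\E^{\PP}[C_{\tau_j\wedge T_b}\one_{\{X_0\le b\}}]<\infty$. Since $K_2\le K_1$, subtraction gives
\[
\mathcal C_2^b\ge\mathcal C_1^b+\int_0^b(K_1-K_2)\,d\phi_1 .
\]
Let $b\to\infty$ and use monotone convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ineq}}

\begin{proof}
Fix $q\in[0,1)$ and write $\Delta=\Delta(q)$, which is nonnegative by Theorem~\ref{thm:output}. Let $\mathcal E_j$ be the economy in which everyone starts at $m_j(q)$, perceives the drift $\mu_j$, and has utility $(m,r)\mapsto U(m,q+(1-q)r)$. It satisfies Assumption~\ref{ass}. In $\mathcal E_j$, the restriction of $g_j$ generates the distribution $(K_j-q)/(1-q)$, and hence the prizes $\phi_j$. It is therefore the equilibrium boundary of $\mathcal E_j$. Because $h$ depends only on $m-g$, translating a boundary and the starting point translates the output distribution.

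(i) For $m\ge m_1(q)$, let $\tilde g(m)\coloneqq g_2(m+\Delta)-\Delta$ and $\tilde K(m)\coloneqq K_2(m+\Delta)$. In $\mathcal E_1$, the boundary $\tilde g$ generates $(\tilde K-q)/(1-q)$. Since $I_2\ge I_1$ and one of the economies has increasing returns,
\[
\tilde g'=I_2(\tilde g+\Delta,m+\Delta,\tilde K)\cdot(1,\tilde K')\ \ge\ I_1(\tilde g,m,\tilde K)\cdot(1,\tilde K').
\]
So $\tilde g$ is excessive in $\mathcal E_1$, and Theorem~\ref{thm:eq} gives $K_2(m+\Delta)\le K_1(m)$ for $m\ge m_1(q)$. Setting $m=m_1(q')$ shows that $\Delta(q')\ge\Delta(q)$ for $q'>q$. If $\mu_1<\mu_2$ everywhere, the displayed inequality is strict. Then $\tilde g$ is not the equilibrium boundary of $\mathcal E_1$, and the conclusion is strict too.

(ii) Let $\mu_1=\mu_2$ on $[\bar x,\infty)$. By Lemma~\ref{lem:br}(i), there is $\bar q\in(0,1)$ with $g_1(m_1(\bar q))\ge\bar x$. Take $q\ge\bar q$, so that $\Delta>0$ by Theorem~\ref{thm:output}. For $m\ge m_2(q)$, let $\tilde g(m)\coloneqq g_1(m-\Delta)+\Delta$ and $\tilde K(m)\coloneqq K_1(m-\Delta)$. By strictly decreasing returns,
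\[
\tilde g'=I_1(\tilde g-\Delta,m-\Delta,\tilde K)\cdot(1,\tilde K')\ >\ I_1(\tilde g,m,\tilde K)\cdot(1,\tilde K').
\]
Since $\tilde g\ge\bar x$, we may replace $I_1$ by $I_2$ on the right. So $\tilde g$ is excessive in $\mathcal E_2$ and is not its equilibrium boundary. Hence $K_1(m-\Delta)<K_2(m)$ for $m>m_2(q)$. Setting $m=m_2(q')$ shows that $\Delta(q')<\Delta(q)$ for $q'>q$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reverse}}\label{app:reverse}

Here and in Appendix~\ref{app:few}, $X_0=0$, $\mu_0=0$, $\sigma^2=2$, and $c=1$. Write $d(m)\coloneqq m-g(m)$ and $v(m)\coloneqq W_\phi(m)-\phi(m)=\Phi(g(m),m)$. Then $h=1/d$. For a realist, $k=H=d$ and $v=d^2/2$. For a constant $\mu>0$,
\begin{equation}\label{eq:bm}
k=\frac{1-e^{-\mu d}}{\mu}\qquad\text{and}\qquad\frac d\mu-\frac1{\mu^2}\le v\le\frac d\mu ,
\end{equation}
and the perceived cost of waiting until $X$ has risen by $z$ is $z/\mu$.

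\begin{proof}
For $n\ge2$, let $U=u_n(m)$ be concave and $C^1$, with slope $1$ on $[0,1]$ and slope $1/(2n)$ on $[1+1/n,\infty)$. Assumption~\ref{ass} holds for $\mu=0$ and for $\mu=n$. Let $M$ denote output, and let $M'$ be an independent copy.

Take $\mu=0$. Lemma~\ref{lem:br}(ii), applied to the boundary $m-1$, gives $d\le1$. So $\E[M]\le1$ and $K(1/2)\ge1-e^{-1/2}$. For $m\le1/2$, stopping on leaving $(m-\frac12,m+\frac12)$ shows that $v\ge\frac14-\frac18$. Hence $d\ge1/2$ and $K'\le2$ on $[0,1/2]$. It follows that $\E|M-M'|$ is bounded away from zero, uniformly in $n$. So are the variance and the Gini coefficient $\E|M-M'|/(2\E[M])$.

Take $\mu=n$. From $m<1$, waiting for level $1$ shows that $v\ge(1-m)(1-1/n)$. By \eqref{eq:bm}, $d\ge(n-1)(1-m)$, and so $\PP(M>m)\ge(1-m)^{1/(n-1)}$. On $[1+1/n,\infty)$, Lemma~\ref{lem:br}(ii) gives $d\le(\log2)/n$. The excess of $M$ over $1+1/n$ is thus dominated by an exponential variable with mean $1/n$. So $\E[(M-1)^2]\to0$, and the variance and the Gini coefficient tend to zero.
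\end{proof}

\section{Section~\ref{sec:few} Proofs}\label{app:few}

We keep the notation of Appendix~\ref{app:reverse}. Assumption~\ref{ass} holds for both groups because $8p<1$. By Claims~\ref{cl:form} and \ref{cl:exist}, equilibria exist and are given by boundaries. In the equilibrium at hand, let $S\coloneqq1-K$, and define $a<b$ by $S(a)=2p$ and $S(b)=p$. Then $\phi(m)=pm$ on $[0,a]$ and $\phi(b)-\phi(a)\ge1$. Theorem~\ref{thm:few} follows from three claims.

\begin{claim}
With correct beliefs, average output is at least $p\log(1/(2p))$.
\end{claim}
\begin{proof}
We have $S'=-S/d$, and so $(Sd)'=-Sg'\le0$. Thus $d\le2d(a)$ on $[a,b]$. Since $\int_a^b1/d=\log2$, it follows that $\int_a^bd\le4d(a)^2\log2$. By Claim~\ref{cl:ode}, $v'=d-\phi'$. Integrating over $[a,b]$ gives
\[
\tfrac12d(a)^2=v(a)\ge1-4d(a)^2\log2 ,
\]
so $d(a)\ge1/2$. Hence $Sd\ge p$ on $[0,a]$, and average output is at least $\int_0^aS\ge p\int_0^a1/d=p\log(1/(2p))$.
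\end{proof}

Now fix any equilibrium of the mixed economy. Subscripts $O$ and $R$ denote optimists and realists.

\begin{claim}
We have $a\ge2$.
\end{claim}
\begin{proof}
Since $k_R\ge k_O$, Lemma~\ref{lem:br}(ii) gives $d_R\le d_O$. For $m\ge a$, therefore,
\[
-\frac{S'(m)}{S(m)}\ge\frac1{d_O(m)}\ge\frac1{d_O(a)+m-a}.
\]
Integrating over $[a,b]$ gives $b-a\le d_O(a)$. An optimist at $a$ can wait for $b$, so by \eqref{eq:bm},
\[
d_O(a)/8\ge v_O(a)\ge1-(b-a)/8\ge1-d_O(a)/8 .
\]
Thus $d_O(a)\ge4$. If $a<2$, then $g_O<-2$ on $[0,a]$, and more than half of the optimists reach $a$. This would give $S(a)>2p$.
\end{proof}

\begin{claim}
Average output is at most $4p$ among realists and at most $9$ among optimists.
\end{claim}
\begin{proof}
Let $\tau$ be a realist's strategy, so that $\E[\tau]<\infty$. She can secure zero by stopping at once, and $\phi(m)\le pm+\one_{\{m\ge2\}}$. So $\E[\tau]\le p\E[M_\tau]+\PP(M_\tau\ge2)$. Also, $4\PP(M_\tau\ge2)\le\E[X_{\tau\wedge T_2}^2]\le2\E[\tau]$. Together these give $\E[\tau]\le2p\E[M_\tau]$. Next, $\E[X_\tau]=0$, and $(M_t-X_t)^2-2t$ is a local martingale. This yields the inequality of \citet{DS}, $\E[M_\tau]^2\le2\E[\tau]$. Hence $\E[M_\tau]\le4p$.

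For an optimist, the rank reward adds at most one to the option value under the prize schedule $pm$. The boundary $m-1/8$ has $k=(1-e^{-1})/8\ge p$. By Lemma~\ref{lem:br}(ii) and \eqref{eq:bm}, that option value is at most $1/64$. So $v_O\le1+1/64$, and \eqref{eq:bm} gives $d_O\le9$. Optimists thus drop out at rate at least $1/9$.
\end{proof}

Average output in the mixed economy is therefore at most $4p+9\cdot4p=40p$, which proves Theorem~\ref{thm:few}.

\end{document}
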